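\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\cable}{\widetilde{\Z}^d}
\newcommand{\ar}{\leftrightarrow}
\newcommand{\IIC}{\textup{IIC}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[The ant on a spine]{The ant on a spine: a short proof of the
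Alexander-Orbach conjecture for the critical level set of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Alexander-Orbach conjecture predicts that random walk on a large critical
percolation cluster has spectral dimension $4/3$. Ganguly and Nam \cite{gn}
verified it for the incipient infinite cluster of the Gaussian free field on the
cable graph of $\Z^d$ when $d>20$, by means of tree expansions in a loop soup. We
give a short proof of their theorem which works for every $d>6$. Following Werner
\cite{werner}, we trade the conditioning on a long connection for an independent
random walk. First moment estimates along this walk, together with one
application of It\^o's formula to the exploration martingale of Ding and Wirth
\cite{dw}, then control volumes and resistances. The argument needs no loop soup,
no correlation inequality, and no earlier bound on arm probabilities or cluster
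sizes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A random walk on a critical percolation cluster is slowed down by dead ends of
every size. Alexander and Orbach \cite{AO82} predicted that its return probability
after $n$ steps decays like $n^{-2/3}$, which is now expected to be correct above
six dimensions. The question is usually posed on the incipient infinite cluster
(IIC), that is, the critical cluster conditioned to reach infinity. Kesten
\cite{kesten} analyzed the walk on critical trees. Barlow, J\'arai, Kumagai and
Slade \cite{bjks} reduced the conjecture to volume and resistance estimates and
settled it for spread-out oriented percolation in high dimensions. Kozma and
Nachmias \cite{kn} then settled it for high dimensional bond percolation.

This article concerns a model with long range dependence, the level set of the
Gaussian free field (GFF) on the cable graph of $\Z^d$. Lupu \cite{lupu} showed
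that the critical level is zero, computed the two-point function, and identified
the sign clusters with the clusters of a loop soup. For $d>6$, Cai and Ding
\cite{cd} found the Euclidean one-arm exponent and the tail of the cluster size;
see \cite{rsz} for another approach to the former. Ganguly and Nam \cite{gn}
carried the program of \cite{kn} over to the loop soup and proved the
Alexander-Orbach conjecture for $d>20$. Their main obstacle is that a geodesic may
return to the same loop many times. They overcome it by expanding around triples
of loops, and this is the source of the restriction on $d$.

Ganguly and Jing \cite{gj} later obtained the intrinsic one-arm exponent for all
$d>6$, starting from the Euclidean one. They point out that the bound on the
expected volume of intrinsic balls was still available only for $d>20$. Cai and
Ding \cite{cd2} proved that the IIC exists for $d\neq6$. Werner \cite{werner} then
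discovered a switching identity, by which conditioning two points to be connected
amounts to adding independent Brownian excursions between them. In every dimension
$d\ge3$, it describes the IIC as a slightly reweighted loop soup overlaid with one
path to infinity.

We show that a weak form of Werner's identity leads to a proof of the theorem of
\cite{gn} in a few pages, and for all $d>6$.

\subsection{Models}
Let $d\ge3$, and let $G(u,v)$ be the expected number of visits to $v$ of simple
random walk on $\Z^d$ started at $u$. The cable graph $\cable$ is obtained by
replacing each edge $e$ with a segment $I_e$ of unit length. The GFF $\phi$ is the
centered Gaussian field on $\Z^d$ with covariance $G$, extended along the cables
by independent Brownian bridges with variance parameter $2d$. (In \cite{gn} the
cables have length $d$ and the parameter is $2$. This is the same field after
rescaling the cables.)

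Let $\tC(0)$ be the component of the origin in $\{\phi\ge0\}$. For $x\in\Z^d$, let
$\nu^x$ be its law given that $x\in\tC(0)$. The closed subsets of $\cable$ form a
compact metrizable space under local Hausdorff convergence, so $\nu^x$ has
subsequential weak limits as $|x|\to\infty$. We write $\P_{\IIC}$ for any one of
them. Given a sample from $\P_{\IIC}$, keep the edges whose cables it contains
entirely, and let $\cG$ be the component of the origin in the resulting graph.

\subsection{Main result}
Let $(X_n)_{n\ge0}$ be simple random walk on $\cG$ started at $0$. Write
$p_n^{\cG}$ for its transition probabilities and $\tau_r$ for the first time it is
at graph distance $r$ from $0$.

\begin{maintheorem}\label{main}
Let $d>6$, and let $\P_{\IIC}$ be any subsequential limit of $\nu^x$. For
$\P_{\IIC}$-almost every $\cG$,
\[
\lim_{n\to\infty}\frac{\log p^{\cG}_{2n}(0,0)}{\log n}=-\frac23,\qquad
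\lim_{r\to\infty}\frac{\log \E\tau_r}{\log r}=3,\qquad
\lim_{n\to\infty}\frac{\log|\{X_1,\dots,X_n\}|}{\log n}=\frac23\ \ \textup{a.s.}
\]
The expectation and the last ``a.s.'' refer to the walk alone.
\end{maintheorem}

For $d>20$ this is \cite[Theorem 1]{gn}. No result of that paper is used below.

\begin{remark}
Since the theorem concerns exponents, we allow some intermediate estimates to lose
a factor $r^\e$. In particular, we do not recover the up-to-constants one-arm
bounds of \cite{gn,gj}.
\end{remark}

\subsection{Idea of proofs}
As in \cite{bjks,kn,gn}, the goal is to show that the intrinsic ball of radius $r$
in $\cG$ has volume $r^{2+o(1)}$ and that the resistance across it is
$r^{1+o(1)}$.

\medskip\noindent\textbf{The spine.}
Up to a constant factor in probabilities, conditioning on a connection amounts to
opening the edges of an independent simple random walk $S$, and possibly some
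edges next to it. We call $S$ the \emph{spine}. This picture is due to Werner
\cite{werner}, who also explains its relation to Dynkin's isomorphism. The
inequality we need follows from that isomorphism in a few lines, so we prove it
directly.

The unconditioned clusters may create shortcuts between different parts of the
spine. Two points that are $k$ steps apart along $S$ are joined with probability
$O(k^{1-d/2})$, and at most $k$ such pairs straddle a given time. The dimension
enters our proof only through the resulting sum,
\begin{equation}\label{sum}
\sum_{k\ge\kappa}k^{2-d/2}\le C\kappa^{-1/2}\qquad(d>6,\ \kappa\ge1).
\end{equation}

\noindent\textbf{Volume.}
Suppose that unconditioned balls of radius $s\le r$ have mean volume at most $as$.
This limits the number of efficient shortcuts, so a path of length $r$ advances
only about $a^{2/3}r$ steps along the spine. But the mean volume of the ball of
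radius $r$ is itself bounded by a constant times this advance. Hence the best $a$
satisfies $a\le Ca^{2/3}$, and is bounded.

\medskip\noindent\textbf{Thin clusters.}
Explore a cluster in order of distance from the origin, and follow the conditional
mean of $\phi_x$. This is a nonnegative martingale, and while it crosses a sphere
with $N$ vertices its logarithm has a downward drift of order at least $1/N$. If
the ball of radius $r$ has far fewer than $r^2$ vertices, the total drift forces
$\phi_x$ to be implausibly small for $x$ at distance $r$. This gives the volume
lower bound and, combined with the mean volume, the one-arm bound. The martingale
comes from Ding and Wirth \cite{dw}. So does the idea of bounding its bracket from
below sphere by sphere, which they used for chemical distances in the plane.

\medskip\noindent\textbf{Resistance.}
By \eqref{sum}, most times along the spine are not straddled by a long shortcut.
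Such times play the role of the cut times of a random walk \cite{lawler}, and each
of them yields a small cutset.

\subsection{Organization of the article}
Section \ref{s:prelim} lists the facts we quote and deals with the passage to the
limit $\P_{\IIC}$. Section \ref{s:spine} introduces the spine. Sections
\ref{s:volume}, \ref{s:arm} and \ref{s:res} contain the volume, one-arm and
resistance estimates, which are combined in Section \ref{s:proof}. The appendix
derives the random walk exponents from volume and resistance.

\subsection{Notations}
For a set $\eta$ of edges of $\Z^d$, let $d_\eta$ be its graph distance. Let
$B_\eta(v,r)$ and $\partial B_\eta(v,r)$ be the sets of vertices at distance at
most $r$ and exactly $r$ from $v$. Let $R_\eta(r)$ be the effective resistance in
$\eta$ between $0$ and $\partial B_\eta(0,r)$, with unit conductances. Put
\[
\omega:=\{e:\ \phi\text{ has no zero on }I_e\}.
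\]
We write $u\ar v$ if $d_\omega(u,v)<\infty$, and set $g(r):=\E|B_\omega(0,r)|$.
The set $N(v)$ consists of $v$ and its $2d$ neighbors. Let
$\Lambda_r:=[-r,r]^d\cap\Z^d$. An edge \emph{of $\Lambda_r$} has both endpoints in
$\Lambda_r$, and $\widetilde\Lambda_r$ is the union of the corresponding cables.
The constants $c,C>0$ may vary between occurrences. They depend only on $d$ and,
where it appears, on $\e$.

\section{Preliminaries}\label{s:prelim}

We use basic electrical network theory \cite[Chapter 2]{lp} and two estimates for
simple random walk $S$ on $\Z^d$ \cite{ll}:
\begin{equation}\label{rw}
\max_y\P(S_k=y)\le Ck^{-d/2},\qquad
\lim_{|x|\to\infty}\frac{G(y,x)}{G(0,x)}=1\quad\text{for each }y\in\Z^d.
\end{equation}
The three facts about the GFF that we quote next hold for every $d\ge3$.

\subsection{Sign clusters}
Let $\sigma_v$ be the sign of $\phi_v$. Given $|\phi|$, the signs of the
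components of $\{\phi\ne0\}$ are independent and uniform \cite[Lemma 3.2]{lupu}.
Therefore
\begin{equation}\label{sign}
\E\big[\sigma_u\sigma_v\,\big|\,|\phi|\big]=\1_{u\ar v},\qquad u,v\in\Z^d.
\end{equation}
Taking expectations gives Lupu's formula
$\P(u\ar v)=\frac2\pi\arcsin\frac{G(u,v)}{G(0,0)}$, and so
\begin{equation}\label{two}
cG(u,v)\le\P(u\ar v)\le G(u,v).
\end{equation}
Almost surely, $\phi$ is nonzero on $\Z^d$ and takes both signs in every
neighborhood of each of its zeros. By the symmetry $\phi\mapsto-\phi$, it follows
that $\nu^x$ is the law under $\P(\,\cdot\mid0\ar x)$ of the closure of the
component of $0$ in $\{\phi\neq0\}$.

\subsection{Isomorphism theorem}\label{s:iso}
Let $W$ be Brownian motion on $\cable$, started at $0$ and independent of $\phi$.
Let $L_t(v)$ be its jointly continuous local times, normalized so that the Green's
function of $W$ is the covariance of $\phi$. Let $T_0=0$, let $S_n:=W_{T_n}$, and
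let $T_{n+1}$ be the first time after $T_n$ at which $W$ is at a vertex other than
$S_n$. Then $S$ is a simple random walk, and
\[
\xi_n:=L_{T_{n+1}}(S_n)-L_{T_n}(S_n),\qquad n\ge0,
\]
are i.i.d.\ exponential variables of mean one, independent of $S$
\cite[Section 2]{lupu}. The function $L_t$ vanishes outside $W[0,t]$. By the
Ray-Knight theorem, it is positive in the interior of every cable that $W$ has
crossed by time $t$.

\begin{proposition}[Dynkin's isomorphism; \cite{dynkin}, {\cite[Section 8.1]{mr}}]
\label{dynkin}
For $x\in\Z^d$ and every bounded measurable function $F$ on the space of
continuous functions on $\cable$,
\[
\E\big[\phi_0\phi_x\,F(\tfrac12\phi^2)\big]
=\E\int_0^\infty F(\tfrac12\phi^2+L_t)\,dL_t(x).
\]
\end{proposition}

\subsection{Exploration martingale}
For $t\ge0$, let $K_t\subset\cable$ consist of $0$ and all points joined to $0$ by
a path in $\{\phi\ge0\}$ of length at most $t$. Let $\cF_t$ be the $\sigma$-field
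describing $K_t$ and the field on it, and let $G_t$ be the Green's function of
Brownian motion killed on $K_t$. Fix $x\in\Z^d$, and let $H_t(y)$ be the
probability that Brownian motion from $x$ hits $K_t$ and first does so at $y$. If
$x\in K_t$, then $H_t$ is the unit mass at $x$. Otherwise it is carried by the
finitely many boundary points of $K_t$. The next statement is a consequence of the
strong Markov property of $\phi$.

\begin{proposition}[{\cite[Section 2]{dw}}]\label{mart}
The process $M_t:=\E[\phi_x\mid\cF_t]$ is a continuous martingale, with
\[
M_t=\sum_yH_t(y)\phi_y,\qquad \langle M\rangle_t=G_0(x,x)-G_t(x,x).
\]
\end{proposition}

For $s<t$, stopping Brownian motion on $K_t$ gives
$G_s(x,z)=G_t(x,z)+\sum_yH_t(y)G_s(y,z)$. Apply this with $z=x$ and then with
$z\in K_t$. By the symmetry of $G_s$,
\begin{equation}\label{bracket}
\langle M\rangle_t-\langle M\rangle_s=\sum_{y,z}H_t(y)H_t(z)G_s(y,z)
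\ge\sum_yH_t(y)^2G_s(y,y).
\end{equation}

\subsection{Passing to the limit}
The following crude bound is enough to show that very unlikely events remain
unlikely after conditioning.

\begin{lemma}\label{crude}
If $r\in\N$ and the event $A$ is determined by $|\phi|$ on $\widetilde\Lambda_r$,
then
\[
\limsup_{|x|\to\infty}\P(A\mid0\ar x)\le Cr^d\,\P(A)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $x\notin\Lambda_r$. Given the field on $\widetilde\Lambda_r$, the variable
$\phi_x$ is Gaussian with variance at least $1$. Its mean $m$ is the integral of
$\phi$ against the hitting distribution of $\Lambda_r$ from $x$, so
$|m|\le\sum_{y\in\Lambda_r}G(x,y)|\phi_y|$. The conditional mean of $\sigma_x$ is
at most $|m|$ in absolute value. By \eqref{sign} and Cauchy-Schwarz,
\[
\P(A,\,0\ar x)=\E[\1_A\sigma_0\sigma_x]\le\E[\1_A|m|]
\le C\,\P(A)^{1/2}\sum_{y\in\Lambda_r}G(x,y).
\]
Divide by $\P(0\ar x)$ and use \eqref{two} and \eqref{rw}.
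\end{proof}

As noted in \cite{gn}, one has to check that partly covered cables do not become
full in the limit.

\begin{lemma}\label{limit}
Suppose that $|x_j|\to\infty$ and $\nu^{x_j}\to\P_{\IIC}$. For each $r$, the
subgraph of $\omega$ induced by $B_\omega(0,r)$ converges in law under
$\P(\,\cdot\mid0\ar x_j)$ to the subgraph of $\cG$ induced by $B_{\cG}(0,r)$. In
particular, $\cG$ is almost surely infinite.
\end{lemma}

\begin{proof}
Couple sets $\tC_j$ of law $\nu^{x_j}$ so that they converge almost surely to a
set $\tC_\infty$. Fix an edge $e$. It suffices to show that
$\1\{I_e\subset\tC_j\}\to\1\{I_e\subset\tC_\infty\}$ in probability. Let $a_j$ be
the length of the longest interval in $I_e\setminus\tC_j$. If
$I_e\not\subset\tC_\infty$, then $a_j>0$ for all large $j$. If
$I_e\subset\tC_\infty$, then $a_j\to0$. So we only need
\[
\lim_{\delta\to0}\limsup_{j\to\infty}\P(0<a_j\le\delta)=0.
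\]
If $0<a_j\le\delta<1$, the zero set of the field on $I_e$ is nonempty and has
diameter at most $\delta$. A Brownian bridge almost surely does not have exactly
one zero, so the unconditioned probability of this event tends to $0$ with
$\delta$. Now apply Lemma \ref{crude}.
\end{proof}

\subsection{From volume and resistance to the walk}
The next proposition is a deterministic version of arguments from \cite{bck,bjks}.
Its hypotheses are weaker than those of the theorems in \cite{bjks}, so we prove
it in the appendix.

\begin{proposition}\label{walk}
Let $\cG$ be an infinite connected subgraph of $\Z^d$ containing $0$. If
$|B_{\cG}(0,r)|=r^{2+o(1)}$ and $R_{\cG}(r)\ge r^{1-o(1)}$ as $r\to\infty$, then
the three limits in Theorem \ref{main} hold.
\end{proposition}

\section{The spine}\label{s:spine}

Recall that the walk $S$ is independent of $\omega$. For $0\le n\le\infty$, define
\begin{align*}
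\omega_n^-&:=\omega\cup\{\text{edges crossed by $S$ up to time $n$}\},\\
\omega_n^+&:=\omega\cup\{\text{edges with an endpoint visited by $S$ up to time $n$}\}.
\end{align*}
We omit the subscript when $n=\infty$. For a set $A$ of edge configurations,
consider the event
\[
A_n:=\{\text{there is }\eta\in A\text{ with }\omega_n^-\subset\eta\subset\omega_n^+\}.
\]

\begin{proposition}\label{spine}
Let $d\ge3$, and let $A$ depend on finitely many edges. For every $x\in\Z^d$,
\begin{equation}\label{spine1}
\P(\omega\in A,\ 0\ar x)\le2\sum_{n\ge0}\P(A_n,\ S_n=x).
\end{equation}
Moreover,
\begin{equation}\label{spine2}
\limsup_{|x|\to\infty}\P(\omega\in A\mid0\ar x)\le C\,\P(A_\infty).
\end{equation}
\end{proposition}

\begin{proof}
We prove the two bounds in turn.

\step{Step 1. A finite spine.}
If $x=0$, the term $n=0$ already gives \eqref{spine1}, so let $x\neq0$. By
\eqref{sign}, Proposition \ref{dynkin} can be written as
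\begin{equation}\label{switch}
\E\big[|\phi_0\phi_x|\,\1_{0\ar x}\,F(\tfrac12\phi^2)\big]
=\E\int_0^\infty F(\ell_t)\,dL_t(x),\qquad \ell_t:=\tfrac12\phi^2+L_t.
\end{equation}
This extends to all measurable $F\ge0$ by monotone convergence. Let $O(\ell)$ be
the set of edges on whose cables $\ell$ has no zero, and take
\[
F(\ell)=\frac{\1\{O(\ell)\in A\}}{2\sqrt{\ell(0)\ell(x)}}.
\]
The left side of \eqref{switch} is then $\P(\omega\in A,\,0\ar x)$.

The measure $dL_t(x)$ is carried by the intervals $[T_n,T_{n+1})$ with $S_n=x$,
and these have $n\ge1$. Let $t$ lie in such an interval. The description of $L_t$
in Section \ref{s:iso} gives $\omega_n^-\subset O(\ell_t)\subset\omega_n^+$. We
also have $\ell_t(0)\ge\xi_0$ and $\ell_t(x)\ge L_t(x)-L_{T_n}(x)$. So the
interval contributes at most
\[
\1_{A_n}\int_0^{\xi_n}\frac{ds}{2\sqrt{\xi_0s}}=\1_{A_n}\sqrt{\xi_n/\xi_0}.
\]
The square root is independent of $(\phi,S)$ and has mean
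$\Gamma(\frac32)\Gamma(\frac12)=\frac\pi2<2$. This proves \eqref{spine1}.

\step{Step 2. An infinite spine.}
Let $A$ depend only on the edges of $\Lambda=\Lambda_r$, and let $x\notin\Lambda$.
If $m$ is the last time up to $n\le\infty$ at which $S$ is in $\Lambda$, then
$A_n$ occurs exactly when $A_m$ does. Put
$q(y):=\sum_m\P(A_m,\,S_m=y)\le G(0,y)$, and let $\rho$ be the first positive time
at which the walk is in $\Lambda$. Decomposing according to $m$ and $S_m$,
\[
\sum_{n\ge0}\P(A_n,\,S_n=x)
=\sum_{y\in\Lambda}q(y)\Big(G(y,x)-\E_y\big[G(S_\rho,x)\1_{\rho<\infty}\big]\Big),
\]
since the last factor is the expected number of visits to $x$ before $\rho$ for
the walk from $y$. Divide by $G(0,x)$ and let $|x|\to\infty$. By \eqref{rw}, the
limit is $\sum_yq(y)\P_y(\rho=\infty)$, which equals $\P(A_\infty)$ by the same
decomposition. Now \eqref{spine2} follows from \eqref{spine1} and \eqref{two}.
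\end{proof}

We measure the cost of a shortcut between the times $i$ and $j$ by
\[
\Delta(i,j):=1+d_\omega\big(N(S_i),N(S_j)\big)\in[1,\infty].
\]

\begin{lemma}\label{short}
For all integers $i\ge0$ and $k,s\ge1$,
\[
\P\big(\Delta(i,i+k)\le s\big)\le Ck^{-d/2}g(s),\qquad
\P\big(\Delta(i,i+k)<\infty\big)\le Ck^{1-d/2}.
\]
\end{lemma}

\begin{proof}
By independence and translation invariance, the first probability is at most
\[
\sum_{u,v\in N(0)}\sum_{y}\P(S_k=y)\,\P\big(d_\omega(u,y+v)\le s\big),
\]
which is at most $Ck^{-d/2}g(s)$ by \eqref{rw}. Likewise, by \eqref{two}, the
second is at most
\[
\sum_{u,v\in N(0)}\E\,G(S_k,u-v)=\sum_{u,v\in N(0)}\sum_{m\ge k}\P(S_m=u-v)
\le Ck^{1-d/2}.\qedhere
\]
\end{proof}

\section{Volume of intrinsic balls}\label{s:volume}

This section bounds the volume from above, both before and after conditioning.

\begin{proposition}\label{volume}
Let $d>6$. For all $r\in\N$ and $\lambda\ge1$,
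\[
g(r)\le Cr\qquad\text{and}\qquad
\P_{\IIC}\big(|B_{\cG}(0,r)|>\lambda r^2\big)\le C\lambda^{-1/2}.
\]
\end{proposition}

Both bounds come from an estimate on how far along the spine a path of length $r$
can get. Define
\[
J_r:=\sup\{j\ge0:\ d_{\omega^+}(0,S_j)\le r\}.
\]

\begin{lemma}\label{advance}
Let $d>6$, $r\in\N$ and $a\ge1$, and suppose that $g(s)\le as$ for $s=1,\dots,r$.
Then $\P(J_r\ge n)\le Ca\,(r/n)^{3/2}$ for all $n\in\N$, where $C$ does not depend
on $a$.
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{volume}]
Fix $r_0\in\N$ and let $a:=\max_{1\le s\le r_0}g(s)/s$, so that $1\le a<\infty$.
For $r\le r_0$, apply \eqref{spine1} with $A=\{\eta:d_\eta(0,x)\le r\}$ and sum
over $x$. Using Lemma \ref{advance},
\[
g(r)\le2\sum_{n\ge0}\P\big(d_{\omega^+}(0,S_n)\le r\big)
\le2+2\sum_{n\ge1}\min\big\{1,\,Ca(r/n)^{3/2}\big\}\le Ca^{2/3}r.
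\]
Thus $a\le Ca^{2/3}$, so $a$ is bounded uniformly in $r_0$. This is the first
claim.

For the second, let $v\in B_{\omega^+}(0,r)$, and let $S_j$ be the last vertex of
the spine on an $\omega^+$-geodesic from $0$ to $v$. Then $j\le J_r$. After $S_j$,
all edges of the geodesic except perhaps the first belong to $\omega$. Hence
\[
|B_{\omega^+}(0,r)|\le\sum_{j\le J_r}\ \sum_{y\in N(S_j)}|B_\omega(y,r)|.
\]
Let $n=\lceil\sqrt\lambda\,r\rceil$. By the first claim, the terms with $j<n$ have
total mean at most $Cnr$, and Lemma \ref{advance} applies with $a=C$. So
\[
\P\big(|B_{\omega^+}(0,r)|>\lambda r^2\big)
\le\P(J_r\ge n)+\frac{Cnr}{\lambda r^2}\le C\lambda^{-1/2}.
\]
Since $|B_\eta(0,r)|$ is increasing in $\eta$, we conclude by \eqref{spine2} and
Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{advance}]
We may assume that $\kappa:=n/(2r)\ge1$. Suppose that $J_r\ge n$, and take an
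$\omega^+$-geodesic of length at most $r$ from $0$ to some $S_j$ with $j\ge n$.
Cut it at every vertex that lies on the spine. In each piece, all edges except
perhaps the first and the last belong to $\omega$. We obtain times
$0=i_0,i_1,\dots,i_m=j$, not necessarily increasing, with
\[
\sum_{b=1}^m\Delta(i_{b-1},i_b)\le r.
\]
(If $S_j=0$, take $m=1$.) Every $t\in\{0,\dots,n-1\}$ satisfies
$i_{b-1}\le t<i_b$ for some $b$. The steps with
$i_b-i_{b-1}\le\kappa\Delta(i_{b-1},i_b)$ account for at most $\kappa r=n/2$
values of $t$. So for at least $n/2$ values of $t$, the following event occurs:
\[
E_t:=\big\{\text{there are $i,k$ with }0\le i\le t<i+k\text{ and }
\Delta(i,i+k)\le\min(r,k/\kappa)\big\}.
\]
Given $t$ and $k$, there are at most $k$ choices of $i$. Since $\Delta\ge1$, only
$k\ge\kappa$ can occur. Lemma \ref{short}, the hypothesis on $g$ and \eqref{sum}
give
\[
\P(E_t)\le\sum_{k\ge\kappa}k\cdot Ck^{-d/2}\cdot\frac{ak}{\kappa}\le Ca\,\kappa^{-3/2}.
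\]
By Markov's inequality,
$\P(J_r\ge n)\le\frac2n\sum_{t<n}\P(E_t)\le Ca\,\kappa^{-3/2}$.
\end{proof}

\section{Intrinsic one-arm exponent}\label{s:arm}

We next prove the one-arm bound that the resistance estimate requires.

\begin{proposition}\label{arm}
Let $d>6$ and $\e\in(0,1)$. For all $r\in\N$,
\[
\P\big(\partial B_\omega(0,r)\ne\emptyset\big)\le Cr^{-1+\e}.
\]
\end{proposition}

As in \cite{kn}, we separate thick clusters from thin ones. Here the thin ones can
be ruled out directly, with no induction on scales.

\begin{lemma}\label{thin}
Let $d\ge3$ and $\e\in(0,1)$. For all $r\in\N$,
\[
\P\big(\partial B_\omega(0,r)\ne\emptyset,\ |B_\omega(0,r)|\le r^{2-\e}\big)
\le C\exp(-cr^{\e/3}).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{arm}]
By Proposition \ref{volume} and Markov's inequality, we have
$\P(|B_\omega(0,r)|>r^{2-\e})\le Cr^{-1+\e}$. Add the bound of Lemma \ref{thin}.
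\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
Put $\lambda:=r^{\e/3}$. The argument has three steps.

\step{Step 1. Reduction to one target.}
By a union bound, outside an event of probability $Cr^de^{-c\lambda}$ we have
$\phi^2\le\lambda$ on $\widetilde\Lambda_r$ and $|\phi|\ge e^{-\lambda}$ on
$\Lambda_r$. For $x\in\Lambda_r$, let $U_x$ be the event that
\[
\phi_0>0,\quad d_\omega(0,x)=r,\quad|B_\omega(0,r)|\le r^2/\lambda^3,\quad
\phi_x\ge e^{-\lambda},\quad\phi^2\le\lambda\text{ on }K_r.
\]
Note that $K_r\subset\widetilde\Lambda_r$. By sign symmetry and a union bound over
$x$, it suffices to prove that $\P(U_x)\le Ce^{-\lambda}$.

Let $M$ be the martingale of Proposition \ref{mart} for this $x$. On the
$\cF_0$-measurable event $\{\phi_0>0\}$ it is nonnegative, so it stays at zero if
it ever gets there. On $U_x$ we have $M_r=\phi_x>0$, and hence $M>0$ throughout
$[0,r]$. Until $M$ hits zero, define
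\[
Q_t:=\int_0^t\frac{d\langle M\rangle_s}{M_s^2}.
\]

\step{Step 2. On $U_x$, the variable $Q_r$ is large.}
Let $k\in\{0,\dots,r-1\}$ and $t\in(k,k+1)$, so that $x\notin K_t$. Call a
boundary point $y$ of $K_t$ a \emph{tip} if $\phi_y>0$. Only tips contribute to
$M_t=\sum_yH_t(y)\phi_y$. A tip is at distance exactly $t$ from $0$ within
$\{\phi\ge0\}$. It therefore lies inside a cable, at distance $t-k$ from an
endpoint in $\partial B_\omega(0,k)$. So there are at most
$2d|\partial B_\omega(0,k)|$ tips.

Let $s<t$ be close enough to $t$. Then the open interval of radius $t-s$ around
each tip $y$ lies within one cable, and $\phi$ is positive on it. This interval
cannot meet $K_s$, because $y$ would then be at distance less than $t$ from $0$.
Hence $G_s(y,y)$ is at least the Green's function of the interval at its center,
which equals $c(t-s)$. By \eqref{bracket} and Cauchy-Schwarz,
\[
\liminf_{s\uparrow t}\frac{\langle M\rangle_t-\langle M\rangle_s}{t-s}
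\ge c\sum_{y\text{ tip}}H_t(y)^2
\ge\frac{cM_t^2}{\sum_{y\text{ tip}}\phi_y^2}
\ge\frac{cM_t^2}{\lambda|\partial B_\omega(0,k)|}.
\]
Since $\langle M\rangle$ is nondecreasing, the measure $d\langle M\rangle_t$
dominates $\langle M\rangle_t'\,dt$. Integrating and using Cauchy-Schwarz once
more, we find that on $U_x$,
\begin{equation}\label{Q}
Q_r\ge\frac c\lambda\sum_{k=0}^{r-1}\frac1{|\partial B_\omega(0,k)|}
\ge\frac{cr^2}{\lambda|B_\omega(0,r)|}\ge c\lambda^2.
\end{equation}

\step{Step 3. Conclusion.}
Work on $\{\phi_0>0\}$ and put $Y_t:=\sqrt{M_t}\,e^{Q_t/8}$. While $M>0$, It\^o's
formula gives $dY_t=Y_t\,dM_t/(2M_t)$. So for each $\delta>0$, the process $Y$
stopped when $M\le\delta$ is a nonnegative local martingale, hence a
supermartingale. Let $\delta\to0$. By Fatou's lemma and $M_0\le\phi_0$,
\[
\E[Y_r\1_{U_x}]\le\E\sqrt{|\phi_0|}\le C.
\]
On $U_x$ we have $Y_r\ge\exp(-\lambda/2+c\lambda^2)$ by \eqref{Q}. Thus
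$\P(U_x)\le C\exp(\lambda/2-c\lambda^2)\le Ce^{-\lambda}$.
\end{proof}

\section{Effective resistance}\label{s:res}

The last estimate is a lower bound on the resistance.

\begin{proposition}\label{res}
Let $d>6$ and $\e\in(0,1)$. For all $r\in\N$,
\[
\P_{\IIC}\big(R_{\cG}(r)<r^{1-\e}\big)\le Cr^{-\e/10}.
\]
\end{proposition}

We use the Nash-Williams inequality \cite[Section 2.5]{lp}: if each of the
disjoint edge sets $\Pi_1,\dots,\Pi_m$ separates a vertex from a set, then the
resistance between the two is at least $\sum_i|\Pi_i|^{-1}$.

\begin{proof}
We may assume that $r$ is large. Put
\[
\delta:=\e/5,\qquad D:=\lceil r^\delta\rceil,\qquad
m:=\lceil r^{1-3\delta}\rceil,\qquad n:=2Dm\le8r^{1-2\delta}.
\]
By \eqref{spine2} and Lemma \ref{limit}, it suffices to find an event of
probability at least $1-Cr^{-\delta/2}$ on which $R_\eta(r)\ge r^{1-\e}$ for every
$\eta$ with $\omega^-\subset\eta\subset\omega^+$.

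\step{Step 1. The event.}
Call a time $t$ \emph{good} if there is no pair $i\le t<j$ with $j-i>D$ and
$\Delta(i,j)<\infty$. By Lemma \ref{short} and \eqref{sum},
\[
\P(t\text{ is not good})\le\sum_{k>D}k\cdot Ck^{1-d/2}\le CD^{-1/2}.
\]
Consider the following two conditions.
\begin{enumerate}
\item[(a)] At least half of the times $0,\dots,n-1$ are good.
\item[(b)] $\partial B_\omega(y,\lfloor r/2\rfloor)=\emptyset$ for all $i<n$ and
$y\in N(S_i)$.
\end{enumerate}
By Markov's inequality, (a) fails with probability at most $Cr^{-\delta/2}$. By
Proposition \ref{arm} and the independence of $S$ and $\omega$, (b) fails with
probability at most $Cnr^{-1+\delta}\le Cr^{-\delta}$. From now on assume that
both hold, and fix $\eta$ with $\omega^-\subset\eta\subset\omega^+$.

\step{Step 2. Cutsets.}
Let $N_i\subset N(S_i)$ consist of $S_i$ and its neighbors in the graph $\eta$.
For $v$ in the $\eta$-cluster of the origin, define
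\[
h(v):=\min\{i\ge0:\ v\ar y\text{ for some }y\in N_i\}.
\]
This is finite, as one sees by considering the last vertex of the spine on an
$\eta$-path from $0$ to $v$. Also $h(0)=0$, and $h$ is constant on
$\omega$-clusters. If $h(v)<n$, then (b) and $\omega^-\subset\eta$ give
$d_\eta(0,v)\le n+r/2<r$. Thus $h\ge n$ on $\partial B_\eta(0,r)$. For $0\le t<n$,
the set
\[
\Pi_t:=\big\{\{u,v\}\in\eta:\ h(u)\le t<h(v)\big\}
\]
therefore separates $0$ from $\partial B_\eta(0,r)$.

Let $t$ be good, and let $\{u,v\}\in\Pi_t$ with $h(u)\le t<h(v)$. This edge is not
in $\omega$, so one of its endpoints is some $S_j$, and then $u,v\in N_j$. From
$v\in N_j$ we get $t<h(v)\le j$. From $u\in N_j$ we get $\Delta(h(u),j)<\infty$.
Since $t$ is good, it follows that
\[
t<h(v)\le j\le h(u)+D\le t+D.
\]
So every edge of $\Pi_t$ touches one of $S_{t+1},\dots,S_{t+D}$, which gives
$|\Pi_t|\le2dD$. The same inequalities show that $\Pi_t$ is disjoint from
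$\Pi_{t'}$ whenever $t'\ge t+D$.

\step{Step 3. Conclusion.}
By (a), some residue class modulo $D$ contains at least $m$ good times less than
$n$. The corresponding cutsets are disjoint, so for large $r$,
\[
R_\eta(r)\ge\frac m{2dD}\ge\frac{r^{1-4\delta}}{4d}\ge r^{1-\e}.\qedhere
\]
\end{proof}

\section{Alexander-Orbach conjecture: Proof of Theorem \ref{main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\e\in(0,1)$. The event in Lemma \ref{thin} is determined by $|\phi|$ on
$\widetilde\Lambda_r$, and $\cG$ is infinite. Lemmas \ref{crude} and \ref{limit}
therefore give
\[
\P_{\IIC}\big(|B_{\cG}(0,r)|\le r^{2-\e}\big)\le Cr^d\exp(-cr^{\e/3}).
\]
Combine this with Proposition \ref{volume}, applied with $\lambda=r^\e$, and with
Proposition \ref{res}. With $\P_{\IIC}$-probability at least $1-Cr^{-\e/10}$,
\[
r^{2-\e}\le|B_{\cG}(0,r)|\le r^{2+\e}\qquad\text{and}\qquad R_{\cG}(r)\ge r^{1-\e}.
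\]
By the Borel-Cantelli lemma, these bounds almost surely hold for all large $r$ of
the form $2^k$. The volume and the resistance are nondecreasing in $r$, and $\e$
is arbitrary. So $\cG$ almost surely satisfies the hypotheses of Proposition
\ref{walk}, and the theorem follows.
\end{proof}

\begin{remark}
It is remarked in \cite{gn} that one may instead condition the origin to be
connected to the boundary of a large box. By \cite[Theorem 1.1]{cd2}, that
conditioning leads to the same IIC. We neither use nor reprove this fact.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{walk}]
Here the graph is fixed, and $\P$ and $\E$ refer to the walk. Write
$V(r)=|B_{\cG}(0,r)|$, $R(r)=R_{\cG}(r)$ and $p_k=p_k^{\cG}$. Recall that the walk
started at $v$ hits a set $Z\not\ni v$ before returning to $v$ with probability
$1/(\deg(v)R_{\textup{eff}}(v,Z))$, provided $Z$ separates $v$ from infinity.

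\step{Step 1. Visits to the origin.}
Let $n\ge2$, $z:=1-1/n$ and $f(v):=\sum_{k\ge0}z^kp_k(0,v)/\deg(v)$. Then $f>0$,
$\sum_v\deg(v)f(v)=n$, and
\[
z\sum_{w\sim v}\big(f(v)-f(w)\big)+(1-z)\deg(v)f(v)=\1_{v=0}.
\]
Sum this identity over the finite set $\{f>b\}$, for any $b>0$. It follows that
$f$ changes by at most $1/z\le2$ along each edge. Thus $f\ge f(0)/2$ on the ball
of radius $f(0)/4$, and
\[
n\ge\tfrac12f(0)\,V\big(f(0)/4\big).
\]
Hence $f(0)\le n^{1/3+o(1)}$. Since $z^{2n}\ge1/16$,
\begin{equation}\label{visits}
\sum_{k\le2n}p_k(0,0)\le n^{1/3+o(1)}.
\end{equation}
The sequence $p_{2k}(0,0)$ is nonincreasing, so $p_{2n}(0,0)\le n^{-2/3+o(1)}$.

\step{Step 2. Confinement.}
Fix $\e>0$ and let $r_n:=\lceil n^{1/3+\e}\rceil$. If $\tau_{r_n}\le n$, then
after some visit to $0$ before time $n$, the walk reaches distance $r_n$ without
returning to $0$. By a union bound and \eqref{visits},
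\begin{equation}\label{confine}
\P(\tau_{r_n}\le n)\le\frac{n^{1/3+o(1)}}{R(r_n)}\le n^{-\e+o(1)}.
\end{equation}
For large $n$ this gives $\E\tau_{r_n}\ge n/2$. By reversibility and
Cauchy-Schwarz, it also gives
\[
p_{2n}(0,0)\ge\frac1{2d}\sum_vp_n(0,v)^2
\ge\frac{\P(\tau_{r_n}>n)^2}{2d\,V(r_n)}\ge n^{-2/3-2\e-o(1)}.
\]
As $\e$ is arbitrary and $\tau_r$ increases with $r$, we obtain the first limit
and the bound $\E\tau_r\ge r^{3-o(1)}$.

\step{Step 3. Exit time and range.}
Let $v$ be at distance less than $r$ from $0$. It is joined to
$\partial B_{\cG}(0,r)$ by a path of length at most $2r$. So each visit to $v$
before $\tau_r$ is the last one with conditional probability at least $1/(4dr)$.
The number of such visits is thus dominated by a geometric variable of mean $4dr$.
Summing over $v$ gives $\E\tau_r\le4drV(r)=r^{3+o(1)}$, which completes the second
limit. The same domination gives
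\[
\P(\text{some vertex is visited more than $r^{1+\e}$ times before $\tau_r$})
\le CV(r)e^{-cr^\e}.
\]
Combine this with \eqref{confine} and the Borel-Cantelli lemma. Almost surely, for
all large $n$ of the form $2^k$,
\[
n\,r_n^{-1-\e}\le|\{X_1,\dots,X_n\}|\le V(r_n).
\]
The range grows with $n$, so letting $\e\to0$ yields the third limit.
\end{proof}

\end{document}
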